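\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Interface length in the vertex-decorated Ising model on random triangulations of the disk:\\ all temperatures and two critical windows}
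\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic law of the length of the Dobrushin interface in Boltzmann triangulations of the disk with Ising spins on the vertices. The coupling $\nu>0$ is arbitrary and may vary with the perimeter $p$. This extends a theorem of Turunen from the critical point $\nu_c$ to the whole critical line, in the form of a local limit theorem. There are two critical windows. In the window $|\nu-\nu_c|\asymp p^{-2/3}$, the limit density is expressed through the Airy function. The crossover to percolation takes place in a second window, $\nu_c-\nu\asymp p^{-1/3}$. When the interface is macroscopic and the two boundary arcs are comparable, we also obtain the joint limit of its length and of the volumes on its two sides. At $\nu_c$, this limit agrees with the conformal welding of two quantum disks. In the second window, the volume drops from order $p^2$ to order $p^{5/3}$.
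\end{abstract}

\section{Introduction}

A Dobrushin boundary condition forces an interface across an Ising-decorated triangulation of the disk. The length of this interface is an observable whose scaling limit can be compared exactly with Liouville quantum gravity. Chen and Turunen \cite{CT20,CT21} studied it by a peeling process when the spins lie on the faces. For spins on the vertices, Turunen \cite{T20} combined their method with the enumeration results of Bernardi and Bousquet-M\'elou \cite{BBM} and of Albenque, M\'enard and Schaeffer \cite{AMS}, and found the scaling limit of the length at the critical temperature.

Away from the critical point, \cite{T20} constructs the local limit in the ferromagnetic high-temperature phase, and Albenque and M\'enard \cite{AM} compute the perimeter and volume exponents of spin clusters at each fixed temperature. Chen and Turunen \cite[Section 1]{CT21} asked, for spins on the faces, whether new limits appear in a critical window when the temperature tends to its critical value as the perimeter grows. They announced work on this question, but we know of no published answer.

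We answer the question for spins on the vertices, by listing all the limit laws of the interface length. The proof of \cite{T20} rests on the fact that the perimeter process makes a single large jump, which is no longer true at high temperature. We use instead an exact spectral formula for the law of the length, and analyse it uniformly in the temperature.

\subsection{Definition of the model}

\paragraph{Ising-triangulations.} We keep the setting of \cite{T20}. Maps are planar and rooted, and may have loops and multiple edges. An \emph{Ising-triangulation of the $(p,q)$-gon} is a triangulation with a simple boundary of length $p+q$ and a spin $\pm$ on each vertex, such that the boundary spins read $+^p-^q$ from the root. The map with one edge and two vertices counts as a triangulation of the $2$-gon. Each monochromatic edge has weight $\nu t$ and each other edge has weight $t$. Let $z_{p,q}(t,\nu)$ be the total weight. For $\nu>0$, all these series in $t$ have the same radius of convergence $t_c=t_c(\nu)$ and are finite there \cite[Theorem 6]{AMS}. Normalizing the weights at $t=t_c(\nu)$ gives the Boltzmann law $\PP=\PP^\nu_{p,q}$. The critical coupling is $\nu_c=1+1/\sqrt7$.

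\paragraph{The interface.} For $p,q\ge1$, a unique path of bichromatic triangles, glued along bichromatic edges, joins the two bichromatic boundary edges. Let $\eta$ be its number of triangles. It crosses $\eta+1$ edges. Of the remaining edges, let $V_+$ lie on the side of the $+$ boundary and $V_-$ on the other side.

\subsection{Main results}

Put $\mu=(\sqrt7-1)/12$. Theorem 2 of \cite{T20} states that if $\nu=\nu_c$ and $q/p\to\lambda\in(0,\infty)$, then $\mu\eta/p$ converges in law, with limit density proportional to
\begin{equation}\label{eq:crit}
(1+s)^{-7/3}(\lambda+s)^{-7/3}.
\end{equation}
For an infinite $-$ boundary, the second factor is dropped.

To describe the other limits, write $x_+=\max(x,0)$ for the positive part of a parameter, and set
\[
\delta=\nu-1,\qquad \Delta=\frac{7\sqrt7}{18}(\nu-\nu_c).
\]
For $\nu\le\nu_c$, set also
\begin{equation}\label{eq:dnu}
d_\nu=\frac\delta2+\frac{\sqrt{12-3\delta^2}}6,\qquad \epsilon_\nu=\frac{d_\nu-2\delta}{d_\nu-\delta}.
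\end{equation}
Then $\epsilon_\nu>0$ for $\nu<\nu_c$, and $\epsilon_\nu\sim4|\Delta|$ as $\nu\uparrow\nu_c$. Let $\cH$ be the contour which comes from infinity along the ray of argument $-5\pi/6$, follows the unit circle through $1$, and leaves along the ray of argument $5\pi/6$. For $\sa,\sbb\ge0$ not both zero and $\ell,s>0$, define
\[
f^{\sa,\sbb}_\ell(s)=\frac1{2\pi i\ell}\int_0^\infty\!\!\int_\cH\frac{x^{2/3}\,e^{-sx+\ell(\sa w+\sbb w^{2/3})}}{(w+x)^2}\,\dd w\,\dd x,
\qquad f^{\sa,\sbb}_\infty(s)=\sa+\frac{\sbb\,s^{1/3}}{\Gamma(4/3)}.
\]
Let $\mathcal A$ be the Airy function continued to the negative axis by its tangent: $\mathcal A(x)=\Ai(x)$ for $x\ge0$ and $\mathcal A(x)=\Ai(0)+\Ai'(0)x$ for $x\le0$. For $\theta\in\mathbb R$, define
\[
g^\theta_\ell(s)=(\ell+s)^{-7/3}\mathcal A\big(\theta(\ell+s)^{2/3}\big),\qquad g^\theta_\infty(s)=\exp\big(-\tfrac23\theta_+^{3/2}s\big).
\]
We write $\eta/L\Rightarrow F$ if $F\ge0$, $0<\int_0^\infty F<\infty$, and $L\,\PP(\eta=\lfloor sL\rfloor)$ converges to $F(s)/\int_0^\infty F$, both in $L^1(\dd s)$ and locally uniformly on $(0,\infty)$. This implies convergence in law.

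\begin{theorem}[Limit laws of the interface length]\label{thm:main}
Consider a sequence of parameters $(\nu,p,q)$ such that $p\to\infty$, $q/p\to\lambda\in[1,\infty]$ and $\nu\to\nu_*\in(0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{High temperature.} If $\Delta p^{1/3}\to-\infty$, for instance if $\nu_*<\nu_c$, then
\[
\frac{d_\nu}{2\nu}\,\frac{\eta}{(\epsilon_\nu p)^{3/2}}\Rightarrow f_1^{0,1}f_\lambda^{0,1}.
\]
\item \emph{Outer window.} If $\Delta p^{2/3}\to-\infty$ and $2|\Delta|(2p)^{1/3}\to\sbb\in[0,\infty)$, then $\mu\eta/p\Rightarrow f_1^{1,\sbb}f_\lambda^{1,\sbb}$.
\item \emph{Inner window.} If $\Delta(6p)^{2/3}\to\theta\in\mathbb R$, then $\mu\eta/p\Rightarrow g_1^\theta\, g_\lambda^\theta$.
\item \emph{Just below the critical temperature.} If $\Delta p^{2/3}\to+\infty$ and $\Delta\to0$, then $8\mu\Delta^{3/2}\eta\Rightarrow e^{-s}$.
\item \emph{Low temperature.} If $\nu_*>\nu_c$, then $\eta$ converges in total variation to the law \eqref{eq:lowlaw}, which depends only on $\nu_*$ and has an exponential tail.
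\end{enumerate}
\end{theorem}

The list is complete. Indeed, we may assume $p\le q$ by symmetry, and if $\nu$ stays in a compact subset of $(0,\infty)$, every sequence with $p\to\infty$ has a subsequence in one of the five regimes. The law \eqref{eq:crit} is the case $\theta=0$ of (iii).

\begin{remark}
Between the two windows, that is for $p^{-2/3}\ll\nu_c-\nu\ll p^{-1/3}$, we have $\sbb=0$ and $f^{1,0}_\ell(s)=\Gamma(5/3)(\ell+s)^{-5/3}$. So \eqref{eq:crit} holds there with $5/3$ in place of $7/3$. In regime (i), which contains the whole antiferromagnetic range, expanding $(w+x)^{-2}$ in powers of $x$ gives
\[
f_\ell^{0,1}(s)=\sum_{j\ge0}(-1)^j\,\frac{\Gamma(j+5/3)}{\Gamma(3(j+1)/2)}\,\ell^{(3j+1)/2}s^{-j-5/3}.
\]
The scale $p^{3/2}$ is the one known for critical percolation on Boltzmann maps; see for instance \cite{GM}.
\end{remark}

In regimes (i)--(iii) we can add the volumes. This requires a deformation of $f$ and $g$ by a parameter $M\ge0$. Let $\chi_M$ be the holomorphic function on $\C\setminus(-\infty,-M]$ given by
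\[
\chi_M(M\cosh3\varphi)=2(M/2)^{2/3}\cosh2\varphi\quad(|\Im\varphi|<\pi/3),\qquad \chi_0(w)=w^{2/3}.
\]
Put $\omega=(3M/2)^{2/3}$ and fix the following notation.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
\text{regime}&(\sa,\sbb)&T&v&M_0&\Upsilon(M)\\\hline
\text{(i)}&(0,1)&(\epsilon_\nu p)^{3/2}&\frac{5-\epsilon_\nu}{2\epsilon_\nu}T^{4/3}&0&(M/2)^{4/3}\\
\text{(ii)}&(1,\sbb)&2p&\frac{5-\epsilon_\nu}{2\epsilon_\nu}T^{4/3}&0&(M/2)^{4/3}\\
\text{(iii)}&(1,0)&2p&p^2&\frac23\theta_+^{3/2}&\frac4{45}\int_{\theta_+}^\omega x(x-\theta)\,\dd x
\end{array}
\]
In regimes (i) and (ii), let
\begin{equation}\label{eq:fM}
\cF_\ell(s;M)=\frac1{2\pi i\ell}\int_M^\infty\!\!\int_\cH\frac2{\sqrt3}\Im\chi_M(-x+i0)\,\frac{e^{-sx+\ell(\sa w+\sbb\chi_M(w))}}{(w+x)^2}\,\dd w\,\dd x.
\end{equation}
In regime (iii), with $\ell'=\ell+s$, let
\begin{equation}\label{eq:gM}
\cF_\ell(s;M)=\ell'^{-7/3}\Big(\Ai(\omega\ell'^{2/3})+(\theta-\omega)\ell'^{2/3}\Ai'(\omega\ell'^{2/3})\Big).
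\end{equation}
We write $\cF_\ell(s)$ for $f_\ell^{\sa,\sbb}(s)$ or $g^\theta_\ell(s)$, according to the regime. Thus $\cF_\ell(s)=\cF_\ell(s;M_0)$ for finite $\ell$.

\begin{theorem}[Joint limit with the volumes]\label{thm:vol}
Assume one of \textup{(i)--(iii)} and $\lambda<\infty$. The rescaled length of Theorem~\ref{thm:main} and the variables $V_+/v$, $V_-/v$ converge jointly in law to a triple $(\mathsf S,\mathsf V_+,\mathsf V_-)$ with values in $(0,\infty)^3$. For $M_\pm\ge M_0$,
\[
\EE\Big[e^{-\Upsilon(M_+)\mathsf V_+-\Upsilon(M_-)\mathsf V_-}\,\Big|\,\mathsf S=s\Big]=\frac{\cF_1(s;M_+)}{\cF_1(s)}\cdot\frac{\cF_\lambda(s;M_-)}{\cF_\lambda(s)}.
\]
In particular, at $\nu=\nu_c$,
\begin{equation}\label{eq:weld}
\Big(\frac{\mu\eta}p,\frac{V_+}{p^2},\frac{V_-}{p^2}\Big)\longrightarrow\Big(\mathsf S,\ \frac{15(1+\mathsf S)^2}{4\,\Gamma_+},\ \frac{15(\lambda+\mathsf S)^2}{4\,\Gamma_-}\Big),
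\end{equation}
where $\mathsf S,\Gamma_+,\Gamma_-$ are independent and $\Gamma_\pm$ are standard Gamma variables of shape $4/3$.
\end{theorem}

We say that a variable has \emph{order} $L$ if its ratio to $L$ is tight in $(0,\infty)$.

\begin{corollary}\label{cor}
Take any sequence as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu\eta/p$ converges to the critical law \eqref{eq:crit} if and only if $\nu-\nu_c=o(p^{-2/3})$.
\item $\eta$ has order $p+((\nu_c-\nu)p)^{3/2}$ if $\nu\le\nu_c$, and order $\min\{p,(\nu-\nu_c)^{-3/2}\}$ if $\nu\ge\nu_c$.
\item Let $\lambda<\infty$ and $\nu=\nu_c-p^{-x}$. Then $V_\pm$ have order $p^{2-x}$ for $0<x\le\frac13$, order $p^{4/3+x}$ for $\frac13\le x\le\frac23$, and order $p^2$ for $x\ge\frac23$.
\end{enumerate}
\end{corollary}

\begin{remark}
Up to the choice of units, \eqref{eq:weld} is the law of the interface length and of the two areas in the conformal welding of two $\sqrt3$-quantum disks of weight $2$; see \cite[Theorem 2.2]{AHS} for the welding and \cite{AG} for the area law. Volume limits of this type for critical $O(n)$ quadrangulations were conjectured in \cite{CCM} and proved in \cite{ADH}. The inner window has a counterpart in the physics literature. Written with Bessel functions, \eqref{eq:gM} is the disk amplitude which Kostov \cite{K} derived from the $O(n)$ matrix model, at $n=1$, and $\Upsilon$ is the equation of state of \cite{BK,K}. The outer window is not visible in that continuum limit. Our results concern lengths and volumes only: we prove nothing about convergence of the interface as a curve.
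\end{remark}

\paragraph{Outline.} Section~\ref{sec:combi} factorizes the law of $\eta$ into one weight for each side of the interface, and writes these weights as explicit integrals. Section~\ref{sec:sing} estimates the integrands uniformly in the temperature. Section~\ref{sec:weights} deduces the asymptotics of the weights, and Section~\ref{sec:limits} proves the results above.

\section{Combinatorics of the model}\label{sec:combi}

\subsection{Recursive decomposition along the interface}

Deleting the root edge gives the following equations for $p,q\ge1$ (see \cite{AMS} and \cite[Section 2.1]{T20}):
\begin{align}
z_{p,q}&=t\Big(z_{p+1,q}+z_{p,q+1}+\sum_{j=0}^{p-1}z_{j+1,0}z_{p-j,q}+\sum_{j=0}^{q-1}z_{j+1,0}z_{p,q-j}+\mathbf 1_{p=q=1}\Big),\label{eq:T1}\\
z_{p,0}&=\nu t\Big(z_{p+1,0}+z_{p,1}+\sum_{j=0}^{p-1}z_{j+1,0}z_{p-j,0}+\mathbf 1_{p=2}\Big).\label{eq:T2}
\end{align}
Let $\cM=\cM_t$ act on sequences $(x_p)_{p\ge1}$ by $(\cM x)_p=x_{p+1}+\sum_{j=0}^{p-1}z_{j+1,0}x_{p-j}$. With $e_1=(1,0,0,\dots)$, define the \emph{one-sided weights} $A_{p,k}(t)=(\cM_t^ke_1)_p$. They are nonnegative and nondecreasing in $t$.

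\begin{lemma}\label{lem:fact}
For $t_\pm\in(0,t_c]$ and $n\ge0$,
\[
\EE\big[(t_+/t_c)^{V_+}(t_-/t_c)^{V_-};\ \eta=n\big]=\frac{t_c^{n+1}}{z_{p,q}(t_c,\nu)}\sum_{k=0}^n\binom nkA_{p,k}(t_+)\,A_{q,n-k}(t_-).
\]
\end{lemma}

\begin{proof}
The triangle revealed in \eqref{eq:T1} is the first triangle of the interface. The rest of the interface is the interface of the remaining piece with a Dobrushin boundary. If a piece with a monochromatic boundary is cut off, all its edges lie on the side given by the sign of that boundary. The last term of \eqref{eq:T1} is the case $\eta=0$. Hence the modified weight of $\{\eta=n\}$ is the $(p,q)$ entry of $t_c^{n+1}(\cM_{t_+}\otimes1+1\otimes\cM_{t_-})^n(e_1\otimes e_1)$. The two operators commute, so the binomial formula applies.
\end{proof}

The operator $\cM$ is diagonalized by derivatives of Faber polynomials. The next lemma holds for arbitrary real numbers $z_{j,0}$.

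\begin{lemma}\label{lem:faber}
Let $\Lambda$ be a compactly supported probability measure on $\mathbb R$, and $W(y)=\int\Lambda(\dd y')/(y-y')$. Suppose that the inverse of $W$ near infinity is $Y(u)=u^{-1}+\sum_{j\ge0}z_{j+1,0}u^j$. Then the polynomials $Q_p(y)=[u^p]\,(Y(u)-y)^{-1}$, $p\ge1$, satisfy
\[
\cM Q(y)=yQ(y),\qquad A_{p,k}=\int y^kQ_p(y)\,\Lambda(\dd y),\qquad Q_p(y)=\frac1{2\pi ip}\oint\frac{W(y')^{-p}}{(y'-y)^2}\,\dd y',
\]
where the last integral is over a large counterclockwise circle.
\end{lemma}

\begin{proof}
The first identity is the coefficient of $u^p$ in $(Y(u)-y)\sum_jQ_j(y)u^j=1$. Next, $\sum_pu^p\int Q_p\,\dd\Lambda=W(Y(u))=u$, so $\int Q\,\dd\Lambda=e_1$. Applying $\cM^k$ gives the second identity. For the third, substitute $u=W(y')$ in Cauchy's formula and integrate by parts.
\end{proof}

\subsection{Critical line}

Fix $\nu>0$. For $d\in(\delta_+,\nu]$, define $m$ and $t\ge0$ by
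\begin{equation}\label{eq:param}
1-m=\frac{1-(d-\delta)^2}{d(2d-\delta)},\qquad 32\nu^3t^3=\cT(d):=d^2(1-m)\big(4(d-\delta)+\delta(1-m)\big).
\end{equation}
The first relation can also be written as
\begin{equation}\label{eq:E1}
d^2(3-2m)-\delta d(3-m)=1-\delta^2.
\end{equation}
The function $m$ is increasing in $d$, and $m=1$ at $d=\nu$. As long as $m\ge0$, define $r\in[0,1]$ and $\vartheta$ by
\[
1-m=\frac{(1-r^2)^2}{1+r^2},\qquad\vartheta=(1+r^2)d-2\delta.
\]
Differentiating \eqref{eq:param} gives
\begin{equation}\label{eq:Tprime}
\cT'(d)=-\frac{4dm}{2d-\delta}\big(2(d-\delta)^2-\delta d(1-m)\big)=-\frac{4dm\,\vartheta\,(2d-(1+r^2)\delta)}{(2d-\delta)(1+r^2)}.
\end{equation}

At $d=\nu$ we have $t=0$ and $\vartheta=2$. Let $d$ decrease to $\delta_+$. If $\delta\le0$, then $m\to-\infty$. If $\delta>0$ and $m$ stays positive, then $r$ stays away from $1$ and $\vartheta$ becomes negative. So there is a largest $d_c\in(\delta_+,\nu)$ at which $m\vartheta=0$. By \eqref{eq:Tprime}, $\cT'<0$ on $(d_c,\nu]$ and $\cT'(d_c)=0$. Thus $d$ is an analytic function of $t^3$, whose first singularity on the positive axis is at $d=d_c$.

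The substitution $d=\nu-(\nu+1)S$ turns \eqref{eq:param} into the parametrization of $t^3$ by $S$ from \cite[Theorem 23]{BBM}, as written in \cite[Section 2.2]{T20}. By \cite[Lemma 9]{AMS}, the series $S$ in $t^3$ has nonnegative coefficients and radius of convergence $t_c^3$. By Pringsheim's theorem, $d_c$ therefore corresponds to $t_c$. From now on, $d$, $m$ and $r$ are regarded as continuous decreasing functions of $t\in(0,t_c]$.

If $\vartheta=0$ at $t_c$, then $\delta>0$, and \eqref{eq:E1} becomes
\begin{equation}\label{eq:lowline}
d=\frac{2\delta}{1+r^2},\qquad\delta^2=\frac{(1+r^2)^3}{(1-r^2)^2(7-r^2)}.
\end{equation}
The last expression increases from $1/7$ to $\infty$ on $[0,1)$, so $\nu\ge\nu_c$. Otherwise $m=0$ and $d>2\delta$. Then \eqref{eq:E1} reads $3d^2-3\delta d+\delta^2=1$, which gives $d=d_\nu$ and $\nu<\nu_c$. In conclusion, on the critical line $t=t_c(\nu)$:
\begin{equation}\label{eq:line}
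r=0\text{ and }d=d_\nu\text{ if }\nu\le\nu_c,\qquad\vartheta=0\text{ and \eqref{eq:lowline} holds if }\nu\ge\nu_c.
\end{equation}
In particular, $(d,r)$ is continuous along this line.

\subsection{A rational parametrization}

Let $0<t\le t_c$ and $c=d/\nu$. Define
\[
\xi(h)=\frac{h(h^2-m)}{1-h^2},\qquad
\Omega(h)=\frac d2(1-h^2)-\delta\xi(h)+\frac{\delta(1-m)}{1-h^2}-\frac{\delta(3-m)}2.
\]
The pole of $\Omega$ at $1$ cancels: $\Omega(h)=(1-h)\big(\frac d2(1+h)-\delta+\frac{\delta(1-m)}{2(1+h)}\big)$. The critical points of $\xi$ are $\pm r$ and $\pm\bar r$, where $\bar r^2=(3-r^2)/(1+r^2)\in(1,3]$. We have $\xi(r)=-a$ and $\xi(\bar r)=-\bar a$, with
\[
a=\frac{2r^3}{1+r^2}<1<\bar a=\frac{2\bar r^3}{1+\bar r^2}.
\]
Moreover $\Im\xi(h)=\Im h\cdot D(h)/|1-h^2|^2$, where
\begin{equation}\label{eq:D}
D(h)=(1-m)(1+|h|^2)-|1-h^2|^2=(|h|^2-r^2)(\bar r^2-|h|^2)-4(\Im h)^2.
\end{equation}
The set $\cD=\{\Re h>0,\ D(h)>0\}$ is a Jordan domain. It contains $1$ and lies in $\{r<|h|<\bar r,\ |\arg h|<\pi/3\}$. On each of its two boundary arcs from $r$ to $\bar r$, the function $\xi$ is real and monotone, and $\xi$ has one simple pole in $\cD$. By the argument principle, $\xi$ maps $\cD$ conformally onto the complement of $[-\bar a,-a]$ in the sphere. It preserves the sign of the imaginary part. We can therefore define a holomorphic function $W$ outside $[y_-,y_+]$, continuous up to both sides of this cut, by
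\begin{equation}\label{eq:W}
y=\frac{1+c\,\xi(h)}{2t},\quad W(y)=\frac{d\,\Omega(h)}{2\nu^2t^2}\quad(h\in\cD),\qquad y_+=\frac{1-ca}{2t},\quad y_-=\frac{1-c\bar a}{2t}.
\end{equation}
Put $u_+=W(y_+)$.

The function $W$ turns out to count triangulations with a general monochromatic boundary, for which a rational parametrization was found in \cite{AM}. We need the particular form \eqref{eq:W}, so we verify it directly. The verification goes through \eqref{eq:On}, the functional equation of the $O(n)$ model at $n=1$ \cite{GK,BBG}.

\begin{proposition}\label{prop:W}
The function $W$ is the Cauchy transform of a probability measure $\Lambda$ with support $[y_-,y_+]$, and it satisfies the hypothesis of Lemma~\ref{lem:faber} with $z_{j,0}=z_{j,0}(t,\nu)$. Furthermore,
\begin{equation}\label{eq:dominant}
|y_-|<y_+,\qquad |W(y\pm i0)|>u_+>0\quad\text{for }y\in[y_-,y_+).
\end{equation}
\end{proposition}

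\begin{proof}
\emph{The measure.} Letting $h\to1$, the second relation in \eqref{eq:param} says that $yW(y)\to1$ at infinity. On $\partial\cD$, \eqref{eq:D} gives
\begin{equation}\label{eq:ImOmega}
-\Im\Omega(h)=\Im(h^2)\Big(\frac d2-\frac\delta{1+|h|^2}\Big).
\end{equation}
The last factor is positive for $|h|>r$, because $d>0$ and $\vartheta\ge0$. By Cauchy's formula, $W$ is the transform of the probability measure $\Lambda(\dd y)=-\pi^{-1}\Im W(y+i0)\,\dd y$.

\emph{The functional equation.} For $\xi\in(-\bar a,-a)$, the equation $\xi(h)=\xi$ reads $h^3+\xi h^2-mh-\xi=0$. It has two conjugate roots $h_1,h_2\in\partial\cD$ and a real root $h_3$. As $\xi(\cdot)$ is odd, $-h_3$ is the point of $\cD$ mapped to $-\xi$. The coefficients of the cubic give $\sum h_i^2=\xi^2+2m$ and $\sum(1-h_i^2)^{-1}=(3-m)/(1-m)$. Hence, by \eqref{eq:E1},
\[
\Omega(h_1)+\Omega(h_2)+\Omega(-h_3)=\frac d2(3-2m-\xi^2)-\delta\xi-\frac\delta2(3-m)=\frac{1-(\delta+d\xi)^2}{2d}.
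\]
Since $\delta+d\xi=2\nu ty-1$, this means that on the cut
\begin{equation}\label{eq:On}
W(y+i0)+W(y-i0)=U(y):=\frac y{\nu t}-y^2-W\Big(\frac1t-y\Big).
\end{equation}
Cauchy's formula applied to $W^2$ then gives
\begin{equation}\label{eq:loop}
W(y)^2=\int\frac{U(y')}{y-y'}\,\Lambda(\dd y').
\end{equation}

\emph{Identification.} Define $\tilde z_{p,0}$ from the inverse of $W$ as in Lemma~\ref{lem:faber}, and let $Q_p$ be the associated polynomials. For $t<t_c$ we have $2ty_+<1$, and we set
\[
\tilde z_{p,q}=\iint\frac{t\,Q_p(y)Q_q(y')}{1-t(y+y')}\,\Lambda(\dd y)\Lambda(\dd y')\qquad(p,q\ge1).
\]
By Lemma~\ref{lem:faber}, $\tilde z$ satisfies \eqref{eq:T1}. Put $Z_0=\sum_p\tilde z_{p,0}u^p$ and $Z_1=\sum_p\tilde z_{p,1}u^p$. At $u=W(y)$ we have $Z_0=yW-1$, so the three functions
\[
Z_0,\qquad Z_0(1+Z_0)/u-\tilde z_{1,0},\qquad Z_1
\]
are the Cauchy transforms of $y\Lambda(\dd y)$, $y^2\Lambda(\dd y)$ and $W(1/t-y)\Lambda(\dd y)$. Thus \eqref{eq:loop} reads $Z_0=\nu t\big(Z_0(1+Z_0)/u-\tilde z_{1,0}+Z_1+u^2\big)$, which is \eqref{eq:T2}.

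As $t\to0$, both $1-c$ and $1-m$ are $O(t^3)$, so $y_\pm=O(t^{1/2})$ and every $\tilde z_{p,q}$ stays bounded. The right-hand sides of \eqref{eq:T1} and \eqref{eq:T2} carry a factor $t$. By induction on $j$, it follows that $z_{p,q}-\tilde z_{p,q}=O(t^j)$ for all $p,q,j$. Expanding \eqref{eq:W} at $h=1$ shows that $\tilde z_{p,0}$ is a rational function of $(d,t)$, with no pole for $0<t\le t_c$. So it is meromorphic in $t$ at $0$, and must equal $z_{p,0}$ near $0$. Equality on $(0,t_c]$ follows by analytic continuation and continuity.

\emph{Proof of \eqref{eq:dominant}.} The matrix $\cM-z_{1,0}\,\mathrm{Id}$ has nonnegative entries, so all moments $\int(y-z_{1,0})^k\Lambda(\dd y)$ are nonnegative. Taking $k$ large and odd gives $y_++y_-\ge2z_{1,0}>0$, that is $|y_-|<y_+$.

Since $1/t-y_+\ge y_+$, we can write $U(y)=y/(\nu t)-\sum_jU_jy^j$ for $|y|\le y_+$, with $U_j\ge0$ and $U_2\ge1$. By \eqref{eq:On}, $|W|^2=UW-W^2$ on the cut. Hence \eqref{eq:loop} gives, for $y\in[y_-,y_+)$,
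\[
|W(y\pm i0)|^2=\int\frac{U(y)-U(y')}{y-y'}\Lambda(\dd y')=\frac1{\nu t}-\sum_{j,k\ge0}U_{j+k+1}A_{1,k}\,y^j.
\]
The last series has nonnegative coefficients and a positive linear coefficient. Since $|y|<y_+$, the right-hand side is strictly larger than its limit $u_+^2$ as $y\uparrow y_+$.
\end{proof}

\subsection{The spectral formula}

We move the right end of the cut to the origin. Put
\[
\zeta=\xi+a,\qquad B=\bar a-a,\qquad\gamma=\frac c{1-ca},\qquad\Phi(\zeta)=1-\frac{W(y)}{u_+},\qquad\rho(x)=\frac1\pi\Im\Phi(-x+i0).
\]
Then $y=y_+(1+\gamma\zeta)$, and $\gamma B<2$ by \eqref{eq:dominant}. Also $1-\Phi(\zeta)=\int_0^B\rho(x)\,\dd x/(\zeta+x)$, which has no zero outside the cut $[-B,0]$. Lemma~\ref{lem:faber} becomes $A_{p,k}=y_+^ku_+^{1-p}F_{p,k}$, where
\begin{equation}\label{eq:spectral}
F_{p,k}=\int_0^B(1-\gamma x)^kP_p(x)\rho(x)\,\dd x,\qquad P_p(x)=\frac1{2\pi ip}\oint\frac{(1-\Phi(\zeta))^{-p}}{(\zeta+x)^2}\,\dd\zeta.
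\end{equation}
The contour is any loop around the cut. Note that $F_{p,0}=0$ for $p\ge2$.

To make $\Phi$ and $\rho$ explicit, let $\tilde r=2r/(1+r^2)\in[r,2r]$ and $J(h)=(h+r)^2/(h+\tilde r)$, and set
\[
\epsilon=\frac{\vartheta}{2(1+r^2)\Omega(r)},\qquad\beta=\frac\delta{(1+r^2)\Omega(r)},\qquad\alpha=\beta\big(1+r^2-J(r)\big)=\frac{\delta(1-r)(3-r)}{(3+r^2)\Omega(r)}.
\]
The definitions of $\xi$ and $\Omega$, together with \eqref{eq:ImOmega}, give
\begin{gather}
\zeta=\frac{(h-r)^2(h+\tilde r)}{1-h^2},\qquad\Phi=\alpha\zeta+\epsilon(h^2-r^2)-\beta\zeta\big(J(h)-J(r)\big),\label{eq:Phi}\\
\pi\rho(x)=\Im(h^2)\Big(\epsilon+\beta\,\frac{|h|^2-r^2}{1+|h|^2}\Big)\qquad\text{at }\zeta=-x+i0.\label{eq:rho}
\end{gather}
By \eqref{eq:line}, $\epsilon r=0$ on the critical line, and $\epsilon=\epsilon_\nu$ there if $\nu\le\nu_c$. At the critical point, $d=2\delta$, $\alpha=\beta=2$ and $c=4\mu$. Implicit differentiation of \eqref{eq:E1} at that point gives $\partial d/\partial\nu=4/9$ and $\partial d/\partial(r^2)=2\delta$. Consequently
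\begin{equation}\label{eq:epsDelta}
\epsilon=4(r^2-\Delta)+o(r^2+|\Delta|)\qquad(\nu\to\nu_c,\ r\to0).
\end{equation}

\section{Singularity analysis, uniformly in the temperature}\label{sec:sing}

Define
\[
\tau=\tau_p=|\alpha|p+(\epsilon p)^{3/2},\qquad
\psi(x)=\epsilon\,x^{1/2}(r+x^{1/3})^{1/2}+\frac{x^{3/2}}{(r+x^{1/3})^{1/2}},\qquad\kappa=p\,\psi(1/\tau).
\]
Here $\tau$ will be the natural scale of $k$ in $F_{p,k}$, and $\psi$ the size of the nonlinear part of $\Phi$. The function $\psi$ is increasing and $\psi(x)/x^{3/2}$ is decreasing. Hence $\psi(ux)\le(1+u)^{3/2}\psi(x)$ for all $u\ge0$.

Consider a sequence of parameters $(\nu,t,p)$ with $p\to\infty$ and $\nu\to\nu_*\in(0,\infty)$. We call it \emph{regular} if either $t=t_c(\nu)$ throughout, or $r\to0$ and $r^3\tau=O(1)$. In this section and the next, we work along a regular sequence with $p$ large. The constants $C,c_0>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on the sequence.

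Along a regular sequence, $(d,r)$ converges to its value at $(\nu_*,t_c(\nu_*))$. In the first case this follows from \eqref{eq:line}. In the second, $\nu_*\le\nu_c$ and $d$ is the positive root of \eqref{eq:E1}. So $\alpha$ has a positive limit if $\nu_*\ge\nu_c$, and $\epsilon$ has a positive limit if $\nu_*<\nu_c$. In both cases of the definition, $r^3\tau\lesssim1$ whenever $\epsilon>0$. It follows that
\begin{equation}\label{eq:scales}
\begin{gathered}
\tau\asymp p+(\epsilon p)^{3/2},\qquad\tau/p\asymp1+\epsilon\tau^{1/3},\\
|1-\alpha p/\tau|\lesssim\epsilon p\tau^{-2/3}\le\kappa\lesssim\epsilon p\tau^{-2/3}+p^{-1/3}\lesssim1.
\end{gathered}
\end{equation}
Since $\gamma B$ has a limit smaller than $2$, we also have, for $x\in[0,B]$ and $k\ge1$,
\begin{equation}\label{eq:geom}
|1-\gamma x|\le e^{-c_0x},\qquad1-(1-\gamma x)^k\asymp\min(1,kx).
\end{equation}

\subsection{Local expansions}

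Near $\zeta=0$, let $\Psi=-\log(1-\Phi)$.

\begin{lemma}\label{lem:local}
For a small enough $x_0>0$, the following hold for $|\zeta|\le x_0$, including on both sides of the cut.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Psi(\zeta)-\alpha\zeta|\lesssim\psi(|\zeta|)$. Moreover $\rho\asymp\psi$ on $[0,x_0]$, and $\rho\lesssim\psi$ on $[0,B]$.
\item If $t=t_c$ or $|\zeta|\gtrsim1/\tau$, then each of $\Phi(\zeta)$ and $\Psi(\zeta)$ equals
\[
\alpha\zeta+\epsilon(h^2-r^2)+O(|\zeta|^{4/3})=\alpha\zeta+\epsilon\zeta^{2/3}+O(\epsilon r^2+|\zeta|^{4/3}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m$ stays away from $1$, we have $|1-h^2|\asymp1$ for bounded $\zeta$. Since $|h|\ge r$ and $\Re h\ge0$, we have $|h+r|\asymp|h+\tilde r|\asymp|h|$. Thus \eqref{eq:Phi} gives $|\zeta|\asymp|h-r|^2|h|$, and therefore
\[
|h|\asymp r+|\zeta|^{1/3},\qquad|h-r|\lesssim|\zeta|^{1/3},\qquad\psi(|\zeta|)\asymp|h|\,|h-r|\,\big(\epsilon+|h-r|^2\big).
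\]
In the right half-plane, $|J'(h)|=|1-(\tilde r-r)^2/(h+\tilde r)^2|\le2$. The last term of $\Phi$ in \eqref{eq:Phi} is thus $O(|\zeta||h-r|)$, and $|\Phi-\alpha\zeta|\lesssim\psi(|\zeta|)$. The same bound holds for $\Psi=\Phi+O(\Phi^2)$, because $x^{3/2}\lesssim\psi(x)\lesssim x^{1/2}$.

On $\partial\cD$ near $r$, \eqref{eq:D} gives $(\Im h)^2\asymp|h|^2-r^2$. Both are comparable to $|h-r|^2$, since $(\Im h)^2\le|h-r|^2\le|h|^2-r^2+2(\Im h)^2$. Also $\Re h\asymp|h|$, and one of $\epsilon,\beta$ has a positive limit. Now \eqref{eq:rho} gives $\rho\asymp\psi$ on $[0,x_0]$. On $[x_0,B]$ we have $\rho\lesssim1\lesssim\psi$. This proves (a).

If $\epsilon=0$, then (b) is immediate. If $\epsilon>0$, the hypothesis gives $r^3\lesssim|\zeta|$, so $|h|\asymp|\zeta|^{1/3}$ and $\Phi^2=O(|\zeta|^{4/3})$. This gives the first expression. By \eqref{eq:Phi}, $h^3/\zeta=1+O(|h|^2+r^2/|h|^2)$. The numbers $3\arg h$ and $\arg\zeta$ lie both in $[0,\pi]$ or both in $[-\pi,0]$. Hence $h^2=\zeta^{2/3}+O(r^2+|\zeta|^{4/3})$, which gives the second expression.
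\end{proof}

\subsection{Asymptotics of the polynomials}

For $T\asymp\tau$, let $\cH_T=\cH\cap\{|w|\le x_0T\}$.

\begin{lemma}\label{lem:contour}
If $x_0$ is small enough, then $|e^{p\Psi(w/T)}|\lesssim e^{-c_0|w|^{2/3}}$ on $\cH_T$, and uniformly for $0\le x\le BT$,
\begin{equation}\label{eq:hankel}
\frac pTP_p\Big(\frac xT\Big)=\frac1{2\pi i}\int_{\cH_T}\frac{e^{p\Psi(w/T)}}{(w+x)^2}\,\dd w+O(e^{-c_0p}).
\end{equation}
Moreover, there are real numbers $\sigma_p=O(\kappa)$ such that, uniformly for $0\le x\le B\tau$,
\begin{equation}\label{eq:Pexp}
\frac p\tau P_p\Big(\frac x\tau\Big)=e^{-x}-\frac{\sigma_p}{(1+x)^2}+O\Big(\frac\kappa{(1+x)^3}\Big).
\end{equation}
In particular $|P_p|\lesssim\tau/p$ on $[0,B]$.
\end{lemma}

\begin{proof}
For $5\pi/6\le|\arg\zeta|\le\pi$, we have $\Re\zeta\le-c_0|\zeta|$ and $\Re\zeta^{2/3}\le-c_0|\zeta|^{2/3}$. One of $\alpha,\epsilon$ has a positive limit, and $p\epsilon r^2\lesssim1$. So for small $x_0$, Lemma~\ref{lem:local}(b) gives
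\[
\Re p\Psi(\zeta)\le C-c_0p\big(|\zeta|+\epsilon|\zeta|^{2/3}\big)
\]
on the two rays of $T^{-1}\cH_T$. On its circular arc, $p\Psi$ is bounded. As $p/T+\epsilon pT^{-2/3}\asymp1$, the first claim follows.

We now close the contour. At the limit parameters $(\nu_*,t_c(\nu_*))$, the same expansion shows that $|1-\Phi|>1$ on the arcs $\{|\zeta|=x_0,\ 5\pi/6\le|\arg\zeta|\le\pi\}$. By \eqref{eq:dominant}, this inequality also holds on both sides of $[-B,-x_0]$. Follow the arcs almost to the cut, and then go around its left end at a small distance. This gives a fixed path from $x_0e^{5\pi i/6}$ to $x_0e^{-5\pi i/6}$, disjoint from the cut, on which $|1-\Phi|>1$. Since the parameters converge, for large $p$ this path is at distance at least $c_0$ from the cut, and $|1-\Phi|\ge1+c_0$ on it. Its contribution to \eqref{eq:spectral} is exponentially small. As $T\lesssim p^{3/2}$, we obtain \eqref{eq:hankel}.

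Take $T=\tau$. By Lemma~\ref{lem:local}(a) and \eqref{eq:scales}, $|p\Psi(w/\tau)-w|\lesssim\kappa|w|^{3/2}$ on $\cH_\tau$. Together with the first claim, this gives
\[
|e^{p\Psi(w/\tau)}-e^w|\lesssim\kappa\,e^{-c_0|w|^{2/3}}.
\]
Set $\sigma_p=\frac1{2\pi i}\int_{\cH_\tau}(e^w-e^{p\Psi(w/\tau)})\,\dd w$. On $\cH$ we have $|w+x|\asymp|w|+x$, so $(w+x)^{-2}=(1+x)^{-2}+O(|w|(1+x)^{-3})$. Also $\frac1{2\pi i}\int_\cH e^w(w+x)^{-2}\dd w=e^{-x}$. Substituting in \eqref{eq:hankel} proves \eqref{eq:Pexp}. The exponentially small errors are absorbed because $\kappa\tau^{-3}\ge p^{-C}$.
\end{proof}

\begin{lemma}\label{lem:sigma}
On the critical line, $\sigma_p$ is positive and $\sigma_p\asymp\kappa$.
\end{lemma}

\begin{proof}
It suffices to find, in every subsequence, a further one along which $\sigma_p\gtrsim\kappa$.

Suppose first that $\kappa\to0$. Integrate \eqref{eq:Pexp} against $\rho(x/\tau)$ and use $F_{p,0}=0$:
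\[
\sigma_p\int_0^{B\tau}\frac{\rho(x/\tau)}{(1+x)^2}\,\dd x=\int_0^{B\tau}e^{-x}\rho(x/\tau)\,\dd x+O\big(\kappa\,\psi(1/\tau)\big)\gtrsim\psi(1/\tau)=\frac\kappa p.
\]
Since $\epsilon r=0$, we have $\psi(x)\le\epsilon x^{2/3}+x^{4/3}$. The integral on the left is thus $O(\tau^{-1}(1+\epsilon\tau^{1/3}))=O(1/p)$, and $\sigma_p\gtrsim\kappa$.

Suppose now that $\kappa\asymp1$. By \eqref{eq:scales}, we may assume that $\epsilon p\tau^{-2/3}\to b_1>0$ and $\alpha p/\tau\to a_1$. Here $a_1\ge0$, since $p/\tau\to0$ if $\nu_*<\nu_c$. By dominated convergence and the substitution $w=u^3$,
\[
\sigma_p\longrightarrow-\frac1{2\pi i}\int e^{E(u)}\,\dd(u^3)=\frac1{2\pi i}\int u^3e^{E(u)}\,\dd E(u),\qquad E(u)=a_1u^3+b_1u^2.
\]
The path has asymptotic directions $\pm5\pi/18$. Within the sectors where $e^E$ decays, deform it to the curve
\[
\{X+iY:\ X\ge0,\ a_1(3X^2-Y^2)+2b_1X=0\}.
\]
On the upper half of this curve, $E$ is real and decreases from $0$ to $-\infty$, while $\Im u^3=Y(3X^2-Y^2)<0$. The limit equals $\pi^{-1}\int_{-\infty}^0|\Im u^3|\,e^E\,\dd E$, which is positive.
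\end{proof}

\section{Asymptotic properties of the one-sided weights}\label{sec:weights}

\subsection{Short interfaces and uniform bounds}

In this subsection $t=t_c$. Define
\[
\pi_p=\frac{\sigma_p}{p\tau}\asymp\frac{\psi(1/\tau)}\tau,\qquad G_k=\int_0^B\frac{1-(1-\gamma x)^k}{x^2}\,\rho(x)\,\dd x.
\]
By \eqref{eq:geom} and Lemma~\ref{lem:local}(a), $G_k\asymp1+\epsilon k^{1/3}$ for $k\ge1$. By \eqref{eq:scales},
\begin{equation}\label{eq:match}
\pi_p(1+\epsilon\tau^{1/3})\asymp\psi(1/\tau)/p.
\end{equation}

\begin{proposition}\label{prop:short}
On the critical line, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_{p,k}=\pi_pG_k\big(1+O(\sqrt{k/\tau})\big)$, uniformly for $1\le k\le\tau$.
\item For all $k\ge0$, we have $F_{p,k}\lesssim\pi_p(1+\epsilon k^{1/3})$ and $F_{p,k}\lesssim p^{-1}\psi(1/\tau)\,(1+k/\tau)^{-5/3}$.
\item If $k\to\infty$ along the sequence, then $G_k\sim\alpha+\epsilon(\gamma k)^{1/3}/\Gamma(4/3)$.
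\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $F_{p,0}=0$, we have $F_{p,k}=-\int(1-(1-\gamma x)^k)P_p\rho\,\dd x$. By \eqref{eq:Pexp} and Lemma~\ref{lem:sigma},
\[
P_p(x)=-\frac{\pi_p}{x^2}\Big(1+O\big((\tau x)^{-1/2}\big)\Big)+\frac\tau pe^{-\tau x}.
\]
The main term contributes $\pi_pG_k$. Up to a constant, the error term contributes at most
\[
\pi_p\tau^{-1/2}\int_0^\infty\min(1,kx)\big(\epsilon x^{-11/6}+x^{-7/6}\big)\dd x\lesssim\pi_p\sqrt{k/\tau}\,(1+\epsilon k^{1/3}).
\]
The exponential term contributes $O\big(\frac k\tau\psi(1/\tau)/p\big)$. By \eqref{eq:match}, this is $O((k/\tau)^{2/3}\pi_pG_k)$.

(b) For $k\le\tau$, both bounds follow from (a) and \eqref{eq:match}. Let $k\ge\tau$. As $\epsilon r=0$, the function $\psi(x)/x^{2/3}$ is increasing, so
\[
F_{p,k}\lesssim\frac\tau p\int_0^Be^{-c_0kx}\psi(x)\,\dd x\lesssim\frac\tau{pk}\psi(1/k)\le\frac{\psi(1/\tau)}p\Big(\frac\tau k\Big)^{5/3}.
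\]
This is the second bound, and it implies the first by \eqref{eq:match}.

(c) Since $\Phi(0)=0$, we have $\Phi(\zeta)=\zeta\int\rho(x)\,\dd x/(x(x+\zeta))$. With $K=\gamma k$, this gives
\[
G_k-K\Phi(1/K)=\int_0^B\Big(\frac1{1+Kx}-(1-\gamma x)^k\Big)\frac{\rho(x)}{x^2}\,\dd x.
\]
The bracket is $O(\min(Kx,1/(Kx)))$. By Lemma~\ref{lem:local}(b), $\rho(x)=\frac{\sqrt3}{2\pi}\epsilon x^{2/3}+O(x^{4/3})$. The remainder contributes $O(K^{-1/3})$. By dominated convergence, the first term contributes $\epsilon K^{1/3}$ times
\[
\frac{\sqrt3}{2\pi}\int_0^\infty\Big(\frac1{1+x}-e^{-x}\Big)x^{-4/3}\,\dd x+o(1)=\frac1{\Gamma(4/3)}-1+o(1).
\]
Finally, $K\Phi(1/K)=\alpha+\epsilon K^{1/3}+O(K^{-1/3})$ by Lemma~\ref{lem:local}(b). All the errors are $o(G_k)$.
\end{proof}

\subsection{Macroscopic interfaces}

Assume that $(\nu,p)$ is in one of the regimes (i)--(iii), with $\sa,\sbb,T,v$ as in the table. We now allow $t\le t_c$. Put
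\[
u_0=\frac{1-\delta^2}{12\nu^2t_c^2},\qquad
N=\begin{cases}\frac{\sqrt3}{2\pi}\epsilon_\nu T^{-2/3}&\text{in (i) and (ii)},\\[2pt] 8(6p)^{-4/3}&\text{in (iii)},\end{cases}
\]
and normalize the weights by
\begin{equation}\label{eq:X}
X_{j,k}(t)=\frac pN(2t_c)^ku_0^{j-1}A_{j,k}(t)=(2t_cy_+)^k\Big(\frac{u_0}{u_+}\Big)^{j-1}\frac pNF_{j,k}.
\end{equation}
By \eqref{eq:line} and \eqref{eq:epsDelta}, $aT\to M_0$ when $t=t_c$. Since $a$ increases continuously to $1$ as $t$ decreases to $0$, for every $M\ge M_0$ we can choose $t\le t_c$ such that $aT\to M$.

\begin{proposition}\label{prop:macro}
Suppose that $aT\to M\in[M_0,\infty)$. Then $v\log(t_c/t)\to\Upsilon(M)$. If moreover $j/p\to\ell\in[1,\infty)$ and $ck/T\to s\in(0,\infty)$, then $X_{j,k}(t)\to\cF_\ell(s;M)$.
\end{proposition}

\begin{proof}
We have $T^{1/3}r\to R:=(M/2)^{1/3}$. In (i) and (ii), $\epsilon_\nu T^{2/3}\to\infty$, and \eqref{eq:E1} gives $\epsilon=\epsilon_\nu+O(r^2)\sim\epsilon_\nu$. In (iii), $(6p)^{2/3}r^2\to\omega$, and $(6p)^{2/3}\epsilon\to4(\omega-\theta)$ by \eqref{eq:epsDelta}. In all cases the sequence is regular, and
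\[
T\asymp\tau_p\asymp\tau_j,\qquad N\asymp\psi(1/T),\qquad\alpha p/T\to\sa,\qquad\epsilon pT^{-2/3}\to\sbb.
\]

\emph{Step 1: the edge weight.} As $r\to0$, we have $m\sim3r^2$, $\vartheta\sim(d-\delta)\epsilon$ and $\cT\sim d^2(4d-3\delta)$. Also $\partial d/\partial(r^2)\sim d$ by \eqref{eq:E1}, and $(4d-3\delta)/(d-\delta)=5-\epsilon+o(1)$. Thus \eqref{eq:Tprime} gives
\[
\frac{\partial\log t}{\partial(r^2)}=-\frac{4\epsilon r^2}{5-\epsilon}\,(1+o(1)),
\]
uniformly between $t$ and $t_c$. Integrating, we get $\log(t_c/t)=(1+o(1))\,2\epsilon_\nu r^4/(5-\epsilon_\nu)$ in (i) and (ii). In (iii) we get $(6p)^2\log(t_c/t)\to\frac{16}5\int_{\theta_+}^\omega x(x-\theta)\,\dd x$. This proves the first claim. In particular $T\log(t_c/t)\to0$.

\emph{Step 2: the exponential factors.} Evaluating \eqref{eq:On} at $y_+$ gives
\[
u_+\big(3-\Phi(2a)\big)=\frac{1-(\delta-da)^2}{4\nu^2t^2}.
\]
The point $\zeta=2a$ corresponds to $h=\tilde r$, so $p\Phi(2a)\to2\sa M+3\sbb R^2$ by \eqref{eq:Phi}. Next, $2\delta d\,pa/(1-\delta^2)\to\sa M/3$. Indeed $pa\to0$ in (i), while in (ii) and (iii) we have $pa\to M/2$ and $2\delta d/(1-\delta^2)\to2/3$. Hence
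\begin{equation}\label{eq:factors}
(u_0/u_+)^{j-1}\to e^{-\ell(\sa M+\sbb R^2)},\qquad(2t_cy_+)^k=(t_c/t)^k(1-ca)^k\to e^{-Ms}.
\end{equation}

\emph{Step 3: the integral.} Fix $w\ne0$ and let $\zeta=w/T$. By \eqref{eq:Phi} and \eqref{eq:D}, $T^{1/3}h$ converges to the root $\mathsf h$ of $(\mathsf h-R)^2(\mathsf h+2R)=w$ in the region $\{\Re\mathsf h\ge0,\ 3(\Re\mathsf h)^2-(\Im\mathsf h)^2\ge3R^2\}$. On the upper side of the cut, we take the root with $\Im\mathsf h>0$. For $M>0$,
\[
\mathsf h=2R\cosh\varphi,\qquad w-M=M\cosh3\varphi,\qquad|\Im\varphi|\le\pi/3.
\]
So $\mathsf h^2=\chi_M(w-M)+2R^2$, and this also holds for $M=0$. By Lemma~\ref{lem:local}(b),
\[
p\Psi(w/T)\to\phi(w):=\sa w+\sbb\chi_M(w-M)+\sbb R^2.
\]
By \eqref{eq:rho}, $\rho(x/T)/N$ converges to a limit $\rho_\infty(x)$, computed below. By Lemma~\ref{lem:local}(a), it is $O((1+x)^{3/2})$. Thanks to \eqref{eq:geom} and Lemma~\ref{lem:contour}, dominated convergence applies in \eqref{eq:spectral}:
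\begin{equation}\label{eq:limF}
\frac pNF_{j,k}\longrightarrow\frac1{2\pi i\ell}\int_0^\infty\!\!\int_\cH\frac{e^{-sx+\ell\phi(w)}}{(w+x)^2}\,\rho_\infty(x)\,\dd w\,\dd x.
\end{equation}

In (i) and (ii), the term $\epsilon$ dominates in \eqref{eq:rho}, so $\rho_\infty(x)=\frac2{\sqrt3}\Im\chi_M(-x-M+i0)$. Multiply \eqref{eq:limF} by the limits in \eqref{eq:factors}, and use $w-M$ and $x+M$ as new variables. After moving the contour back to $\cH$, we get \eqref{eq:fM}.

In (iii), assume first that $M>0$. On the upper side of the cut, $\mathsf h=R(\cosh\varphi+i\sqrt3\sinh\varphi)$ and $x=M(\cosh3\varphi-1)$, now with $\varphi>0$. So $(6p)^{2/3}\Im(h^2)\to\sqrt3\,\omega\sinh2\varphi$ and $(6p)^{2/3}(|h|^2-r^2)\to2\omega(\cosh2\varphi-1)$. As $\beta\to2$, we obtain
\[
\rho_\infty(x)=\frac{\sqrt3}{4\pi}\big(\omega^2\sinh4\varphi-2\theta\omega\sinh2\varphi\big).
\]
Here $\phi(w)=w$, so the limit in \eqref{eq:limF} is $\int_0^\infty e^{-\ell'x}\rho_\infty(x)\,\dd x$, with $\ell'=\ell+s$. The identity $\int_0^\infty e^{-z\cosh u}\sinh(bu)\sinh u\,\dd u=bK_b(z)/z$ for the modified Bessel function shows that this equals $e^{M\ell'}$ times
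\begin{equation}\label{eq:bessel}
\frac1{\pi\sqrt3\,\ell'}\Big(\omega^2K_{4/3}(M\ell')-\theta\omega K_{2/3}(M\ell')\Big).
\end{equation}
The factor $e^{M\ell'}$ is cancelled by \eqref{eq:factors}. For $z=\frac23u^{3/2}$, we have the standard relations
\[
K_{4/3}(z)=K_{2/3}(z)+\frac2{3z}K_{1/3}(z),\quad K_{1/3}(z)=\pi\sqrt{3/u}\,\Ai(u),\quad K_{2/3}(z)=-\frac{\pi\sqrt3}u\Ai'(u).
\]
With $u=\omega\ell'^{2/3}$, they turn \eqref{eq:bessel} into \eqref{eq:gM}. The case $M=0$ follows because $\mathsf h$, and hence the limit in \eqref{eq:limF}, is continuous in $M$.
\end{proof}

\section{Scaling limits of the interface length}\label{sec:limits}

Let $\mathsf K$ be a binomial variable with parameters $(n,1/2)$. Unless stated otherwise, $t=t_c$. By Lemma~\ref{lem:fact} and \eqref{eq:spectral}, as a function of $n$,
\begin{equation}\label{eq:law}
\PP(\eta=n)\ \propto\ (1-ca)^n\,\EE\big[F_{p,\mathsf K}\,F_{q,n-\mathsf K}\big].
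\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Regimes \textup{(i)--(iii)}.} Let $L=2T/c$. This is asymptotically equivalent to the normalization in the theorem, since $c=d_\nu/\nu$ in (i) and $c\to4\mu$ in (ii) and (iii). Put $X_k=X_{p,k}(t_c)$, and
\[
X'_k=X_{q,k}(t_c)\quad\text{if }\lambda<\infty,\qquad X'_k=\frac p{T\pi_q}(1-ca)^kF_{q,k}\quad\text{if }\lambda=\infty.
\]
By \eqref{eq:X} and \eqref{eq:law}, $\PP(\eta=n)$ is proportional to $\mathcal Z_n=\EE[X_{\mathsf K}X'_{n-\mathsf K}]$.

Let $ck/T\to s>0$. Proposition~\ref{prop:macro} gives $X_k\to\cF_1(s)$, and also $X'_k\to\cF_\lambda(s)$ if $\lambda<\infty$. If $\lambda=\infty$, then $\tau_q/\tau_p\ge q/p\to\infty$. So Proposition~\ref{prop:short}(a) and (c) give
\[
X'_k\to e^{-M_0s}\Big(\sa+\frac{\sbb\,s^{1/3}}{\Gamma(4/3)}\Big)=\cF_\infty(s).
\]
In both cases, Proposition~\ref{prop:short}(b) and \eqref{eq:factors} give, for all $k$,
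\[
X_k\lesssim(1+k/T)^{-5/3},\qquad X'_k\lesssim(1+k/T)^{1/3}.
\]
Since $\mathsf K/n\to1/2$ in probability, it follows that $\mathcal Z_n\to\cF_1(s)\cF_\lambda(s)$ whenever $n/L\to s>0$. Since $\PP(\mathsf K<n/4)\le e^{-n/8}$, we also have
\begin{equation}\label{eq:dom}
\mathcal Z_n\lesssim(1+n/L)^{-4/3}.
\end{equation}
Hence $s\mapsto\mathcal Z_{\lfloor sL\rfloor}$ converges to $\cF_1\cF_\lambda$ locally uniformly and in $L^1$.

It remains to check that the limit is not zero. Pass to the limit in Proposition~\ref{prop:short}(a), using part (c) and $T\pi_p\asymp N$. For $\ell\in\{1,\lambda\}$, this gives a constant $C_\ell>0$ such that
\begin{equation}\label{eq:smalls}
\cF_\ell(s)=C_\ell\Big(\sa+\frac{\sbb\,s^{1/3}}{\Gamma(4/3)}\Big)\big(1+O(\sqrt s)\big)\qquad(s\downarrow0).
\end{equation}
So $\int\cF_1\cF_\lambda>0$. Dividing by $L^{-1}\sum_n\mathcal Z_n$ proves (i)--(iii).

\emph{Regimes \textup{(iv)} and \textup{(v)}.} Here $\epsilon=0$ and $\tau_p\asymp p$. Let $\mathcal Z_n$ be the right-hand side of \eqref{eq:law} divided by $\pi_p\pi_q$. By Proposition~\ref{prop:short}(b), $\mathcal Z_n\lesssim(1-ca)^n$.

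In (iv), \eqref{eq:epsDelta} gives $r^2\sim\Delta$. So $L:=1/(ca)\sim(8\mu\Delta^{3/2})^{-1}$, and $1\ll L\ll p$. For $k\asymp L$, Proposition~\ref{prop:short}(a) and (c) show that $F_{p,k}/\pi_p$ and $F_{q,k}/\pi_q$ tend to $2$. Thus $\mathcal Z_n\to4e^{-s}$ when $n/L\to s>0$, and dominated convergence proves (iv).

In (v), $ca$ has a positive limit. For fixed $k$, both $F_{p,k}/\pi_p$ and $F_{q,k}/\pi_q$ converge to the value of $G_k$ at $\nu_*$. By dominated convergence, the law of $\eta$ converges in total variation to the law on $\{2,3,\dots\}$ with weights proportional to
\begin{equation}\label{eq:lowlaw}
\Big(\frac{1-ca}2\Big)^n\ \sum_{k=1}^{n-1}\binom nkG_kG_{n-k},\qquad ca=\frac{4(\nu_*-1)r^3}{\nu_*(1+r^2)^2}.
\end{equation}
Here $r$ and $G_k$ are taken at $\nu_*$, and are explicit by \eqref{eq:lowline} and \eqref{eq:rho}. As $G_k\to\alpha$, these weights are equivalent to $\alpha^2(1-ca)^n$.
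\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Given $M_\pm\ge M_0$, choose $t_\pm\le t_c$ such that $a(t_\pm)T\to M_\pm$. With $\mathcal Z_n$ as in regimes (i)--(iii) above, Lemma~\ref{lem:fact} gives
\[
\EE\big[(t_+/t_c)^{V_+}(t_-/t_c)^{V_-};\ \eta=n\big]=\frac{\EE[X_{p,\mathsf K}(t_+)X_{q,n-\mathsf K}(t_-)]}{\sum_j\mathcal Z_j}.
\]
Since $X_{j,k}(t)$ is nondecreasing in $t$, the bounds leading to \eqref{eq:dom} still hold. By Proposition~\ref{prop:macro}, for every bounded continuous function $H$,
\[
\EE\big[H(\eta/L)(t_+/t_c)^{V_+}(t_-/t_c)^{V_-}\big]\longrightarrow\frac{\int_0^\infty H(s)\,\cF_1(s;M_+)\,\cF_\lambda(s;M_-)\,\dd s}{\int_0^\infty\cF_1(s)\,\cF_\lambda(s)\,\dd s}.
\]
Moreover $v\log(t_c/t_\pm)\to\Upsilon(M_\pm)$, and $\Upsilon$ is a homeomorphism from $[M_0,\infty)$ onto $[0,\infty)$. The right-hand side is continuous in $(M_+,M_-)$, including at $(M_0,M_0)$. The continuity theorem for Laplace transforms gives the joint convergence and the conditional law.

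To see that $\mathsf V_\pm>0$ almost surely, we check that $\cF_\ell(s;M)\to0$ as $M\to\infty$. For \eqref{eq:gM}, this is the decay of the Airy function. For \eqref{eq:fM}, scaling gives $|\chi_M(w)-w^{2/3}|\le CM^{2/3}$. Hence, for fixed $\ell$ and $s$, $\cF_\ell(s;M)=O(e^{C\ell M^{2/3}-sM/2})$.

Finally, let $\theta=0$. Then $\Upsilon(M)=M^2/15$, and \eqref{eq:bessel} gives
\[
\frac{\cF_\ell(s;M)}{\cF_\ell(s)}=\frac2{\Gamma(4/3)}\Big(\frac{M\ell'}2\Big)^{4/3}K_{4/3}(M\ell')=\EE\Big[\exp\Big(-\frac{M^2\ell'^2}{4\,\Gamma_+}\Big)\Big].
\]
This proves \eqref{eq:weld}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Passing to subsequences, we may assume that one of (i)--(v) holds. Parts (b) and (c) are then read from the normalizations in Theorems~\ref{thm:main} and~\ref{thm:vol}, since $\epsilon_\nu\asymp\nu_c-\nu$.

For (a), we must check that only regime (iii) with $\theta=0$ gives the law \eqref{eq:crit}. In (i), $\eta/p\to\infty$ in probability. In (iv) and (v), $\eta/p\to0$. In (iii) with $\theta\ne0$, and in (ii) with $\sbb=0$, the ratio of the limit density to \eqref{eq:crit} is strictly monotone. In (ii) with $\sbb>0$, \eqref{eq:smalls} shows that the limit density is not decreasing near $0$, whereas \eqref{eq:crit} is decreasing.
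\end{proof}

\end{document}
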